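\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{\bf Hochschild and Cyclic Homology of\\ Quantized Enveloping Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hh}{\mathrm{HH}}
\newcommand{\Hc}{\mathrm{HC}}
\newcommand{\Hp}{\mathrm{HP}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fA}{\mathfrak A}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\UU}{\mathbb U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
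\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\def\ot{\otimes}
\def\ep{\varepsilon}
\def\la{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\allowdisplaybreaks
\begin{document}
\maketitle

\begin{abstract}
We determine the Hochschild, cyclic and periodic cyclic homology of the
algebra $U_q(\g)$ for every complex semisimple Lie algebra $\g$ and
transcendental $q$. Its cyclic module splits into blocks indexed by dominant
weights, and the homology of every block is expressed through the cohomology
of one explicit smooth affine variety $Y$. For the simply connected form,
$\Hh_n$ is a free module over the centre, of rank the Betti number
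$b_{\dim\g-n}(Y)$. The periodicity operator has square zero on all blocks but
one. As examples we treat the cocenter, the case of $\mathfrak{sl}_2$, and
generic multiparameter quantum groups.
\end{abstract}

{\small\noindent\textbf{Keywords}: Cyclic homology, quantized enveloping
algebra, category $\cO$, Dirac operator.}

\section*{Introduction}

The cyclic homology of the classical Hopf algebras has long been known.
D.~Burghelea \cite{Bu} decomposed that of a group algebra over the conjugacy
classes and described each summand topologically. C.~Kassel \cite{K} treated
enveloping algebras of Lie algebras. On the quantum side, P.~Feng and
B.~Tsygan \cite{FT} treated the formal quantizations of function algebras on
semisimple groups.

Much less is known for the Drinfeld--Jimbo algebras $U_q(\g)$. Extending the
work of E.~Getzler and J.D.S.~Jones \cite{GJ}, J.~Zhang and N.~Hu \cite{ZH}
constructed spectral sequences for the cyclic homology of strong smash product
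algebras; see also \cite{KS2}. They named Drinfeld doubles and multiparameter
quantum groups as the objects in view, but the spectral sequences were not
evaluated for these quantum groups. The algebra $U_q(\mathfrak{sl}_2)$ can be
approached as an Ore extension or a generalized Weyl algebra \cite{GG,Ky}. For
general $\g$ one knows the centre \cite{Jo}, Poincar\'e duality \cite{Ch,BZ}
and the cohomology with trivial coefficients \cite{Du}, and Hopf-cyclic
cohomology with one-dimensional coefficients is studied in \cite{KS1}. We know
of no computation of the Hochschild or cyclic homology of the algebra itself
in rank greater than one.

In this paper we carry out this computation for all semisimple $\g$ and
transcendental $q$. Let $G$ be the simply connected group of $\g$, let
$d=\dim G$, and let $N^-TN$ be the big cell. For a regular $t\in T$ put
$$Y_t=\{(x,s)\in G\times T\mid xtx^{-1}\in N^-s^2N\}.$$
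This is a finite covering of the complement of a hypersurface in $G$. We show
that the cyclic module of $U=U_q(\g)$ is a direct sum of blocks indexed by
dominant weights $\la$, which take the place of Burghelea's conjugacy classes,
and that
$$\dim\Hh_n(U)_\la=\dim\Hom_{W_\la}\big(\sgn,\ \cE^{d-n}_\la\big).$$
Here $W_\la$ is the stabilizer of $\la$ in the Weyl group and $\cE^j_\la$ is a
generalized eigenspace of monodromy in $\Ho^j(Y_t)$. Connes' operator
$\mathrm B$ is given by the Gauss--Manin connection and the action of $T$ on
$Y_t$, and the periodicity operator has square zero when $\la\ne0$. This
determines the cyclic and periodic cyclic homology (Theorem \ref{main}). For
the simply connected form of $U$, we further prove that $\Hh_n(U)$ is free over
the centre, of rank $b_{d-n}(Y_t)$ (Theorem \ref{free}).

The paper is arranged as follows. Section \ref{s1} defines the blocks and
compares the classical and quantum matrix coefficients of category $\cO$. In
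Section \ref{s2} we rewrite the cyclic module of $U$ in terms of these matrix
coefficients. In Section \ref{s3} we replace it by a small complex built from
Kostant's cubic Dirac operator. Section \ref{s4} computes the homology of this
complex by means of Harish-Chandra's radial parts, and proves the main
theorems. Section \ref{s5} contains examples, among them the multiparameter
quantum groups mentioned in \cite{ZH}.

Throughout, $A=\C[[\hbar]]$, $\K=\C((\hbar))$ and $q^x=e^{\hbar x}$. Quantum
groups are taken over $\K$ unless another field is named. Summation signs are
omitted in Sweedler's notation.

\section{\label{s1}Quantized enveloping algebras}

\noindent\textbf{1.1}\quad Let $\g=\n^-\oplus\h\oplus\n^+$ be a complex
reductive Lie algebra of dimension $d$, with simple roots
$\alpha_1,\dots,\alpha_r$, root lattice $Q$, Weyl group $W$ and half-sum of
positive roots $\rho$. Fix an invariant form which is positive definite on a
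real form $\h_{\mathbb R}$, with $(\alpha_i,\alpha_i)\in2\mathbb Z$. Let $C$ be
its Casimir element. Let $\Gamma\supset Q$ be a lattice of full rank in
$\h_{\mathbb R}^*$. In the \textit{standard case}, $\g$ is semisimple and
$\Gamma$ lies in the weight lattice $P$. The extra generality is used only in
5.3.

\begin{defi}
The algebra $U=U_q(\g,\Gamma)$ is generated by $E_i,F_i$ and the group algebra
$U^0=\bigoplus_{\gamma\in\Gamma}\K K_\gamma$, subject to the quantum Serre
relations and
$$K_\gamma E_i=q^{(\gamma,\alpha_i)}E_iK_\gamma,\quad
K_\gamma F_i=q^{-(\gamma,\alpha_i)}F_iK_\gamma,\quad
[E_i,F_j]=\delta_{ij}\frac{K_{\alpha_i}-K_{-\alpha_i}}{q_i-q_i^{-1}},$$
where $q_i=q^{(\alpha_i,\alpha_i)/2}$. The $K_\gamma$ are group-like,
$\Delta E_i=E_i\ot1+K_{\alpha_i}\ot E_i$ and
$\Delta F_i=F_i\ot K_{-\alpha_i}+1\ot F_i$.
\end{defi}

The triangular decomposition $U=U^-U^0U^+$ makes $U$ a strong smash product of
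$U^-$ and $U^{\ge0}=U^0U^+$ in the sense of \cite{ZH}. The square of the
antipode $S$ is conjugation by $g=K_{-2\rho}$. We use the following standard
facts \cite{CP,Dr,Ja}.

(i) The $A$-subalgebra $U_A$ generated by $E_i$, $F_i$ and $(K_\gamma-1)/\hbar$
is a Hopf algebra with a triangular decomposition, and $U_A/\hbar U_A=U(\g)$.
The weight spaces of $U_A^\pm$ are free of finite rank, and $U_A^0$ is a
localization of a polynomial ring over $A$. Let $\UU$ be the $\hbar$-adic
completion of $U_A$.

(ii) $\UU$ is a ribbon Hopf algebra with pivot $g$ and with
$R^{-1}=\Theta\,q^{-\Omega}$. Here $\Omega\in\h\ot\h$ is the inverse of the
form, and $\Theta=\sum_aF^a\ot E^a$, where $F^a\in U_A^-$ and $E^a\in U_A^+$
have weights $\mp\beta_a$ and form $\K$-bases of $U^\mp$. We also use the
$R$-matrix $\bar R=R_{21}^{-1}=\Theta_{21}q^{-\Omega}$.

(iii) (Drinfeld) There is an algebra isomorphism
$\varphi:\UU\to U(\g)[[\hbar]]$ which is the identity on $\h$ and modulo
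$\hbar$. If $S_0$ is the antipode of $U(\g)$, then $\varphi'=S_0\varphi S$ is
another such isomorphism.

If a $\g$-module $M$ is a sum of finite-dimensional weight spaces, $\varphi$
makes $M_A=M\ot A$ a $U_A$-module and $M_\K=M\ot\K$ a $U$-module. For the Verma
module $M(\mu)$, the module $M(\mu)_A$ is the Verma module of $U_A$, by
Nakayama's lemma in each weight.

\medskip\noindent\textbf{1.2}\quad Let $C_n(U)=U^{\ot(n+1)}$ be the cyclic
module of $U$ \cite{L}. Let $V$ be a finite-dimensional weight module of $\g$
with real weights, and let $\tr_V$ be the trace on $V_\K$. The algebra map
$U\to U\ot\mathrm{End}(V_\K)$ given by $\Delta$, followed by the generalized
trace, gives an endomorphism of the cyclic module:
$$T_V(a_0,\dots,a_n)=(a_{0(1)},\dots,a_{n(1)})\,\tr_V(a_{0(2)}\cdots a_{n(2)}).$$

\begin{defi}
For $\la\in\Gamma$, the \textit{block} $C_\bullet(U)_\la$ is the simultaneous
generalized eigenspace of the $T_V$ with eigenvalues $\tr_V(K_{-\la})$. Its
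homologies are written $\Hh_*(U)_\la$ and $\Hc_*(U)_\la$.
\end{defi}

The eigenvalues determine $\la$ exactly up to $W$-conjugacy. In the standard
case the $V$ with weights in $Q$ suffice for this, and we use only those. Then
$U$, the $T_V$ and their eigenvalues are defined over $\mathbb Q(q)$.

\medskip\noindent\textbf{1.3}\quad Let $U(\g)\ot U(\g)$ act on $U(\g)^*$ by
$((a\ot b)f)(x)=f(S_0(a)xb)$. For $\mu\in\frac12\Gamma$, let $\cL^\mu$ be the
span of the functionals
$$ypx\longmapsto f_-(y)\,p(\mu)\,f_+(x)\qquad
\big(y\in U(\n^-),\ p\in U(\h),\ x\in U(\n^+)\big),$$
with $f_\pm$ in the graded dual of $U(\n^\pm)$. Put
$\cL=\bigoplus_\mu\cL^\mu$, and define $\cL^{\le\mu}$ and $\cL^{<\mu}$ by the
dominance order. Define $L^\mu$, $L^{\le\mu}$ and $L\subset U^*$ in the same
way, using $S$ and the character $K_\gamma\mapsto q^{(\gamma,\mu)}$. For
integral weights the next lemma is in \cite{St}.

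\begin{lemma}\label{layers}
$\cL^{\le\mu}$ is a $\g\oplus\g$-module with finite-dimensional weight spaces.
It is spanned by the matrix coefficients of the modules in $\cO$ with weights
$\le\mu$, and
$$\cL^{\le\mu}/\cL^{<\mu}\cong M(\mu)^*\boxtimes M(\mu)^\vee,$$
where $M(\mu)^*$ is the restricted dual and $M(\mu)^\vee\in\cO$ is the dual
Verma module.
\end{lemma}
\begin{proof}
Commute a Chevalley generator into its position in $ypx$. In the second copy of
$\g$, the elements $e_i$ and $\h$ preserve $\cL^\mu$, while $f_i$ maps it to
$\cL^\mu\oplus\cL^{\mu-\alpha_i}$. In the first copy, $e_i$ and $f_i$ exchange
roles. The components in $\cL^\mu$ are the transposes of the actions on a right
and a left Verma module, which gives the last assertion. A given weight occurs
in only finitely many $\cL^{\mu'}$ with $\mu'\le\mu$, and with finite
multiplicity in each.

Each $f\in\cL^{\le\mu}$ is a matrix coefficient of $(1\ot U(\g))f$. Conversely,
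decomposing $\langle m^*,ypxm\rangle$ according to the weight of $xm$ writes a
matrix coefficient as an element of $\cL^{\le\mu}$.
\end{proof}

Decomposing by central characters, we get $\cL=\bigoplus_\la\cL_\la$, where
$\la$ runs through $\Gamma$ up to $W$-conjugacy. The module $\cL_\la$ has a
finite filtration whose factors are the $M(\mu)^*\boxtimes M(\mu)^\vee$ with
$2(\mu+\rho)\in W\la\cap\Gamma$.

\begin{prop}\label{transport}
The map $f\mapsto f\circ\varphi$ identifies $\cL\ot\K$ with $L$, and $\cL\ot A$
with $L_A=\{f\in L\mid f(U_A)\subset A\}$. Under this identification, $a\ot b$
acts as $\varphi'(a)\ot\varphi(b)$.
\end{prop}
\begin{proof}
A matrix coefficient of $M$ is sent to one of $M_\K$. So $\cL^{\le\mu}$ is sent
into $L^{\le\mu}$, by the last argument of the preceding proof. The map
$\cL\ot A\to\Hom_A(U_A,A)$ is injective modulo $\hbar$, hence injective with
saturated image. The weight spaces of $\cL^{\le\mu}$ and $L^{\le\mu}$ have equal
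finite dimensions, which gives surjectivity. Equivariance follows from
$\varphi S=S_0\varphi'$.
\end{proof}

We write $L_\la=\cL_\la\ot\K$.

\section{\label{s2}Paracyclic modules and Yetter--Drinfeld modules}

\noindent\textbf{2.1}\quad This subsection adapts a construction of
\cite{HKRS,JS} to our conventions. Let $H$ be a Hopf algebra, flat over a
commutative ring $k$, in which $S^2$ is conjugation by a group-like element $g$.
Write $X_H=k\ot_HX$. A \textit{Yetter--Drinfeld module} is a left module and
left comodule $M$ with
$$(hm)_{(-1)}\ot(hm)_{(0)}=h_{(1)}m_{(-1)}S(h_{(3)})\ot h_{(2)}m_{(0)}.$$
An example is $H_{\rm ad}=H$, with action $h_{(1)}mS(h_{(2)})$ and coaction
$\Delta$.

\begin{defi}
Put $Z_n(H,M)=(H^{\ot(n+1)}\ot M)_H$. The face $d_i$ applies $\ep$, and the
degeneracy $s_i$ applies $\Delta$, to the factor numbered $i$, for
$0\le i\le n$. Set
$$t_n(x_0,\dots,x_n\,|\,m)=
\big(g^{-1}S^{-1}(m_{(-1)})x_n,\,x_0,\dots,x_{n-1}\,|\,m_{(0)}\big).$$
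\end{defi}

\begin{lemma}
$Z_\bullet(H,M)$ is a paracyclic module, and $t_n^{n+1}$ is induced by the
operator $\varsigma(m)=(m_{(-1)}g)\cdot m_{(0)}$. If $M$ is flat over $k$, its
Hochschild homology is $\Tor^H_*(k,M)$.
\end{lemma}
\begin{proof}
The defining relations of $(X\ot X')_H$ are $hx\ot x'=x\ot S(h)x'$. Since
$g^{-1}S(h)=S^{-1}(h)g^{-1}$, the rule $x\ot x'\mapsto g^{-1}x'\ot x$ gives an
isomorphism $(X\ot X')_H\to(X'\ot X)_H$. The map $t_n$ is the $H$-linear inverse
braiding $x_n\ot m\mapsto m_{(0)}\ot S^{-1}(m_{(-1)})x_n$ followed by this
rotation, so it is well defined and invertible. Both operations are natural and
compatible with tensor products in the factor being moved. Since $\ep$ and
$\Delta$ are $H$-linear, the paracyclic identities follow. For
$x\in H^{\ot(n+1)}$ we also get
$$t_n^{n+1}(x\,|\,m)=\big(g^{-1}S^{-1}(m_{(-1)})x\,|\,m_{(0)}\big)
=(x\,|\,\varsigma(m)).$$
Finally, $H^{\ot(\bullet+1)}\ot M$ is a flat resolution of $M$.
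\end{proof}

\begin{prop}\label{Psi}
There is an isomorphism of cyclic modules
$\Psi:Z_\bullet(H,H_{\rm ad})\to C_\bullet(H)$ sending $(x_0,\dots,x_n\,|\,m)$
to
$$\big(S(x_{n(2)})\,mg\,x_{0(1)},\ S(x_{0(2)})x_{1(1)},\ \dots,\
S(x_{n-1(2)})x_{n(1)}\big).$$
It is linear over the centre of $H$. For $H=U$, the operator $T_V$ corresponds
to $m\mapsto m_{(1)}\tr_V(m_{(2)}g)$.
\end{prop}
\begin{proof}
When $h$ acts diagonally, its adjacent legs cancel, leaving
$S(h_{(2)})gh_{(1)}=\ep(h)g$ in the first entry. So $\Psi$ is well defined.
Setting $x_0=1$ identifies $Z_n$ with $H^{\ot n}\ot H$, and $\Psi$ becomes a
composite of the bijections $x\ot y\mapsto x_{(1)}\ot S(x_{(2)})y$ and
$m\mapsto mg$. Compatibility with faces and degeneracies is the antipode axiom.
Compatibility with $t_n$ reduces to the identity
$m_{(1)}\ot m_{(3)}S^{-1}(m_{(2)})=m\ot1$. In $T_V\Psi$, all legs of the $x_i$
under the trace cancel in pairs, by the antipode axiom and the cyclicity of the
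trace. What remains is $\tr_V(m_{(2)}g)$.
\end{proof}

\noindent\textbf{2.2}\quad Put $\fA=\UU\widehat\ot\UU$ and identify it with
$U(\g\oplus\g)[[\hbar]]$ through $\varphi'\ot\varphi$. Let $C'$ and $C''$ be the
Casimir elements of the two copies of $\g$. Each of $R$ and $\bar R$ turns
$\UU$-modules into Yetter--Drinfeld modules, with coaction
$v\mapsto R^{(2)}\ot R^{(1)}v$ in the case of $R$. Taking the tensor product of
the two structures, we see that every complete $\fA$-module is a topological
Yetter--Drinfeld module. Here $\UU$ acts through $\Delta$, and the coaction is
\begin{equation}\label{coact}
m\longmapsto R^{(2)}\bar R^{(2)}\ot(R^{(1)}\ot\bar R^{(1)})m.
\end{equation}

\begin{lemma}\label{twist}
On such a module, $\varsigma=q^{C'-C''}$.
\end{lemma}
\begin{proof}
The elements $\theta=R^{(2)}gR^{(1)}$ and $\bar\theta=\bar R^{(2)}g\bar R^{(1)}$
are central and mutually inverse, since $\bar\theta$ is the ribbon element
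\cite{Dr}. By (ii), $\bar\theta$ acts on a highest weight vector of weight $\mu$
by $q^{-(\mu,\mu+2\rho)}$. So $\varphi$ and $\varphi'$ both send $\theta$ to
$q^C$. Let $\mathsf R$ denote a second copy of $R$. Applying
$(id\ot\Delta)R=R_{13}R_{12}$ to $R$ and to $\bar R$ gives
$$\varsigma=\mathsf R^{(2)}\bar R^{(2)}gR^{(1)}\mathsf R^{(1)}\ot
R^{(2)}\bar R^{(1)}\bar\theta.$$
Since $R^{-1}=(S\ot id)R$, we have
$\bar R^{(2)}gR^{(1)}\ot R^{(2)}\bar R^{(1)}=(S\ot id)(R^{-1}R)\,(g\ot1)=g\ot1$.
Hence $\varsigma=\theta\ot\bar\theta$.
\end{proof}

Let $f\in L_A$ be a matrix coefficient between weight spaces $\tau'$ and $\tau$.
Then \eqref{coact} reads
\begin{equation}\label{coact2}
f\longmapsto\sum_{a,b}E^aK_{-\tau'-\beta_a}F^bK_{-\tau}\ot f(F^a\,\cdot\,E^b).
\end{equation}
The sum is finite, and $\tau+\tau'\in\Gamma$. So for each direct summand $\cM$
of the $\g\oplus\g$-module $\cL$, the module $\cM_A$ is a Yetter--Drinfeld
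module over $U_A$, without completion. The map $I$ below is Drinfeld's map,
extended from finite-dimensional modules to $\cO$; compare \cite[Ch.~7]{Jo}.

\begin{prop}\label{I}
The map $I(f)=(f\ot id)(R^{-1}\bar R)$ is an isomorphism of Yetter--Drinfeld
modules $L\to U_{\rm ad}$. If $V$ has weights in $\frac12\Gamma$ and
$\chi_V(x)=\tr_V(g^{-1}x)$, then $I(\chi_V)$ is central and
$I(\chi_V*f)=I(\chi_V)I(f)$, where $*$ is convolution.
\end{prop}
\begin{proof}
We have $I(f)=f_{(-1)}f_{(0)}(1)$, and $f\mapsto f(1)$ is $U$-linear. So $I$ is
a morphism. By \eqref{coact2}, it maps the part of $L^\mu$ dual to
$U^-_{-\beta}\ot U^+_{\beta'}$ bijectively onto
$U^+_\beta K_{\beta'-2\mu}U^-_{-\beta'}$. The direct sum of these spaces is $U$.
The functional $\chi_V$ is $U$-invariant, so $I(\chi_V)$ is central. To finish,
apply $\chi_V\ot f\ot id$ to
$(\Delta\ot id)(R^{-1}\bar R)=R_{23}^{-1}R_{13}^{-1}\bar R_{13}\bar R_{23}$.
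\end{proof}

\begin{theorem}\label{blocks}
$C_\bullet(U)$ is the direct sum of its blocks, and
$C_\bullet(U)_\la\cong Z_\bullet(U,L_\la)$.
\end{theorem}
\begin{proof}
By Propositions \ref{Psi} and \ref{I},
$C_\bullet(U)\cong\bigoplus_\la Z_\bullet(U,L_\la)$. Put
$c_V=(id\ot\tr_V)(R^{-1}\bar R(1\ot g))\in\UU$, so that $f(c_V)=\tr_V(I(f)g)$.
The functional $m\mapsto\tr_V(mg)$ on $U_{\rm ad}$ is invariant, so $c_V$ is
central.

A comodule map $L\to U$ is determined by its composite with $\ep$. Therefore
$I(f(\,\cdot\,c_V))=I(f)_{(1)}\tr_V(I(f)_{(2)}g)$; that is, $T_V$ is induced by
the action of $1\ot c_V$ on $L$. On the factor of $L_\la$ labelled by $\mu$,
this element acts by its scalar on $M(\mu)_\K$. The highest matrix coefficient
of $M(\mu)_\K$ is sent by $I$ to $K_{-2\mu}$. So the scalar is
$\tr_V(K_{-2\mu-2\rho})=\tr_V(K_{-\la})$.
\end{proof}

\section{\label{s3}Application of the cubic Dirac operator}

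\noindent\textbf{3.1}\quad The isomorphism $\varphi$ does not respect
coproducts, so it does not directly transport Connes' operator. We shall instead
characterize that operator as a null-homotopy of $1-\varsigma$. This point of
view appears in Shapiro's mixed coefficients \cite{Sh}. The uniqueness argument
is the one for systems of higher homotopies \cite{E}.

\begin{defi}
Let $c$ be a central element of a ring. A \textit{$c$-system} is a
non-negatively graded module $X$ with endomorphisms $\sigma_i$ of degree $2i-1$,
for $i\ge0$, such that $\sigma=\sum u^i\sigma_i$ satisfies $\sigma^2=uc$. A
morphism is a series $\Phi=\sum u^i\Phi_i$, with $\deg\Phi_i=2i$, which commutes
with $\sigma$.
\end{defi}

The normalized complex of a paracyclic module satisfies
$(\mathrm b+u\mathrm B)^2=u(1-t_n^{n+1})$ \cite{GJ}. For a $0$-system, $\Hh_*$
is the homology of $\sigma_0$, and $\Hc_*$ is the homology of $\sigma$ on
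$X[u,u^{-1}]/uX[u]$. There is Connes' exact sequence
\begin{equation}\label{SBI}
\cdots\to\Hh_n\to\Hc_n\xrightarrow{\ u\ }\Hc_{n-2}\to\Hh_{n-1}\to\cdots,
\end{equation}
and the composite $\mathrm B:\Hh_n\to\Hc_n\to\Hh_{n+1}$ is induced by
$\sigma_1$. By the five lemma, a morphism for which $\Phi_0$ is a
quasi-isomorphism induces an isomorphism of these sequences.

\begin{lemma}\label{unique}
Let $X$ and $X'$ be $c$-systems over $\fA$. Suppose that $(X,\sigma_0)$ and
$(X',\sigma_0')$ resolve the same complete module, and that their terms are
direct summands of completions of free modules. Then there is a morphism
$\Phi:X\to X'$ such that $\Phi_0$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
The functors $\Hom_\fA(X_n,-)$ and $\Hom_\fA(X'_n,-)$ preserve exact complexes
of complete modules. So there is a homotopy equivalence $\Phi_0$, and
$\Hom_\fA(X,X')$ has no homology in positive degrees. Suppose that
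$\Phi=\sum_{i<j}u^i\Phi_i$ has been chosen so that
$\Xi=\sigma'\Phi-\Phi\sigma$ is divisible by $u^j$. Since
$\sigma'\Xi+\Xi\sigma=u(c\Phi-\Phi c)=0$, the coefficient of $u^j$ in $\Xi$ is a
cycle of degree $2j-1>0$. It is therefore a boundary, and a suitable $\Phi_j$
cancels it.
\end{proof}

\noindent\textbf{3.2}\quad Let $(x_a)$ be an orthonormal basis of $\g$, with
$[x_a,x_b]=\sum_c\mathsf c_{abc}x_c$. Let $\eta_a$ and $\iota_a$ be exterior
multiplication and contraction by $x_a$ on $\Lambda\g$. For a
$\g\oplus\g$-module $\cM$, write $v'$ and $v''$ for the two actions of
$v\in\g$. On $\Lambda\g\ot\cM$ define $D=D_0+uD_1+u^2D_2$ by
\begin{align*}
D_0&=\sum\iota_a(x_a'+x_a'')-\tfrac12\sum\mathsf c_{abc}\,\eta_a\iota_b\iota_c,\\
D_1&=\sum\eta_a(x_a'-x_a''),\qquad
D_2=-\tfrac16\sum\mathsf c_{abc}\,\eta_a\eta_b\eta_c .
\end{align*}
Thus $D_0$ is the Chevalley--Eilenberg differential for the diagonal action.

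\begin{lemma}\label{Dirac}
$D^2=u(C'-C'')$. Moreover, there is an operator $\bar D$, polynomial in $u$,
with $D\bar D+\bar DD=2u^2\big(C'+C''+2(\rho,\rho)\big)$.
\end{lemma}
\begin{proof}
The operators $\gamma_a'=\eta_a+\iota_a$ and
$\gamma_a''=\sqrt{-1}\,(\eta_a-\iota_a)$ have square $1$ and anticommute in
pairs. Put
$$\mathsf D'=\sum\gamma_a'x_a'
-\tfrac1{12}\sum\mathsf c_{abc}\gamma_a'\gamma_b'\gamma_c',$$
and define $\mathsf D''$ likewise. These two operators anticommute. By
\cite{Ko,AM}, their squares are $C'+(\rho,\rho)$ and $C''+(\rho,\rho)$.
Expanding gives $\mathsf D'+\sqrt{-1}\,\mathsf D''=D_0+D_1+D_2$. The operator
$\mathsf D'-\sqrt{-1}\,\mathsf D''$ has components $\bar D_0,\bar D_1,\bar D_2$
of degrees $-3,-1,1$; put $\bar D=\sum u^i\bar D_i$. Both identities hold at
$u=1$, and separating degrees gives them in general.
\end{proof}

On $\cL$ we have $C'=C''$, so $(\Lambda\g\ot\cL,D)$ is a $0$-system.

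\medskip\noindent\textbf{3.3}\quad The next lemma allows us to complete one
block at a time.

\begin{lemma}\label{finite}
$\Tor_n^{U_A}(A,\cL_\la\ot A)$ is a finitely generated $A$-module, and
$\Ho_n(\g,\cL_\la)$ is finite-dimensional.
\end{lemma}
\begin{proof}
The second assertion follows from the first by reduction modulo $\hbar$. Every
module in $\cO$ has a finite resolution by modules with Verma flags \cite{Hm}.
By Lemma \ref{layers}, it is therefore enough to treat
$M(\mu)^*_A\ot M(\nu)_A$. By the tensor identity, this module is induced from
the $U_A^{\ge0}$-module $X=M(\mu)_A^*\ot A_\nu$. There is a spectral sequence
$$\Tor_i^{U_A^0}\big(A,\Tor_j^{U_A^+}(A,X)\big)\Rightarrow
\Tor_{i+j}^{U_A^{\ge0}}(A,X).$$
The weights of $X$ are bounded below. So the normalized bar complex computing
$\Tor^{U_A^+}(A,X)$ has finite rank in each weight. A nonzero weight contributes
nothing, because some $(K_\gamma-1)/\hbar$ acts on it by a unit and acts on $A$
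by zero. The weight zero contributes a finitely generated module, since $A$ has
a finite Koszul resolution over $U_A^0$.
\end{proof}

\begin{theorem}\label{compare}
Let $\cM$ be a direct summand of $\cL_\la$. Then the sequence \eqref{SBI} of
$Z_\bullet(U,\cM_\K)$ is isomorphic to that of $(\Lambda\g\ot\cM,D)$, tensored
with $\K$. In particular,
$$\Hh_*(U)_\la\cong\Ho_*(\g,\cL_\la)\ot\K,\qquad
\Hc_*(U)_\la\cong\Hc_*(\Lambda\g\ot\cL_\la,D)\ot\K.$$
\end{theorem}
\begin{proof}
Let $X$ be the completed normalized complex of $Z_\bullet(\UU,\fA)$, where $\fA$
carries the left regular action. By Lemma \ref{twist}, it is a $c$-system of
right $\fA$-modules for $c=1-q^{C'-C''}$. Its terms are direct summands of
$\UU^{\widehat\ot n}\widehat\ot\fA$. Through $a\ot b\mapsto S(a)b$, it resolves
$\UU$ with the action $x\cdot(a\ot b)=S(a)xb$. Indeed, this is true modulo
$\hbar$, and all terms are complete and torsion-free.

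Since $\varphi S=S_0\varphi'$, the same module is resolved by
$X'=(\Lambda\g\ot U(\g\oplus\g))[[\hbar]]$ with the differential $D_0$. Write
$c=\hbar w(C'-C'')$, where $w$ is a power series in $\hbar(C'-C'')$ with
constant term $-1$. By Lemma \ref{Dirac}, the operator
$D_0+u\hbar wD_1+u^2\hbar^2w^2D_2$ makes $X'$ a $c$-system. Take $\Phi:X\to X'$
from Lemma \ref{unique}, and form the completed tensor product over $\fA$ with
$\cM[[\hbar]]$. We obtain a morphism of $0$-systems
$$\widehat Z\longrightarrow
\big((\Lambda\g\ot\cM)[[\hbar]],\ D_0-u\hbar D_1+u^2\hbar^2D_2\big)$$
whose constant term is a homotopy equivalence. Here $Z$ is the normalized
complex of $Z_\bullet(U_A,\cM_A)$, and $\widehat Z$ is its completion.

By Lemma \ref{finite}, both $Z$ and $\widehat Z$ have finitely generated
homology in each degree. They are torsion-free and agree modulo $\hbar$. So the
homology of the cone of $Z\to\widehat Z$ is finitely generated and divisible by
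$\hbar$, hence zero.

Now invert $\hbar$. The inclusion of $\Lambda\g\ot\cM\ot\K$ in
$(\Lambda\g\ot\cM)((\hbar))$ is a quasi-isomorphism, since $\Ho_*(\g,\cM)$ is
finite-dimensional. Finally, rescaling degree $n$ by
$(-\hbar)^{\lfloor n/2\rfloor}$ turns the differential into $D$.
\end{proof}

\begin{coro}\label{period}
If $\la\ne0$, then $u^2=0$ on $\Hc_*(U)_\la$. With
$\Lambda^j=\Lambda^j(\Gamma\ot\K)$, we have
$$\Hh_n(U)_0\cong\Lambda^n,\qquad
\Hc_n(U)_0\cong\bigoplus_{j\ge0}\Lambda^{n-2j},\qquad
\Hp_n(U)\cong\bigoplus_{j\equiv n\ (2)}\Lambda^j.$$
\end{coro}
\begin{proof}
On $\cL_\la$, the central element $C'+C''+2(\rho,\rho)$ has the single
eigenvalue $(\la,\la)/2$. It is invertible for $\la\ne0$, so $u^2$ is
null-homotopic by Lemma \ref{Dirac}.

The module $M(-\rho)$ is simple. So $L_0$ is the tensor product of a lowest
weight Verma module and a highest weight Verma module. By the tensor identity,
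it is induced from the trivial $U^0$-module spanned by the highest matrix
coefficient $f_0$. Hence $Z_\bullet(U^0,\K f_0)\to Z_\bullet(U,L_0)$ is a
quasi-isomorphism. Since $I(f_0)=g^{-1}$, the map $\Psi$ identifies its source
with the component of the identity element in $C_\bullet(\K[\Gamma])$. That
component has Hochschild homology $\Lambda^*$ and cyclic homology
$\Lambda^*\ot\Hc_*(\K)$ \cite{Bu}. The sum of the other blocks has no periodic
homology, because $u^2=0$ on all of it.
\end{proof}

\section{\label{s4}Cyclic homology of a quantized enveloping algebra}

\noindent\textbf{4.1}\quad In this section we are in the standard case. Let $G$
be simply connected, with subgroups $N^-,T,N$ corresponding to $\n^-,\h,\n^+$.
Put $\delta=\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2})\in\C[T]$ and
$T_\reg=\{\delta\ne0\}$. Fix an orthonormal basis $(h_i)$ of $\h$.

The variety $G^*=N^-\times T\times N$ is an \'etale covering of the big cell
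through $(n^-,s,n)\mapsto n^-s^2n$. So the ring $\cD(G)$ of differential
operators acts on $\C[G^*]$. In particular $\g\oplus\g$ acts, with $v'$ and
$v''$ the derivatives along $e^{-\tau v}y$ and $ye^{\tau v}$. Taylor expansion
at $(1,1,1)$ identifies $\C[N^-]\,s^{2\mu}\,\C[N]$ with $\cL^\mu$. Hence
$$\C[G^*]=\bigoplus_{\la\in P_+}\cL_\la ,$$
where $P_+$ is the set of dominant weights. The module $\cL_\la$ is the same for
every standard $\Gamma$ containing $\la$.

\begin{defi}
Let $\cY=\{(x,t,s)\in G\times T_\reg\times T\mid xtx^{-1}\in N^-s^2N\}$, with
fibre $Y_t$ over $t\in T_\reg$. Let $\cH^j$ be the $j$-th relative algebraic
de Rham cohomology of $\cY\to T_\reg$.
\end{defi}

The normalizer of $T$ acts by $(x,t,s)\mapsto(xn^{-1},ntn^{-1},s)$. The torus
acts trivially on cohomology, so $\cH^j$ is computed by $T$-invariant forms and
is $W$-equivariant. Since $\cY$ is \'etale over $G\times T_\reg$, vector fields
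lift to it. The Lie derivatives $\nabla_i$ along the invariant fields $h_i$ on
$T_\reg$ give the Gauss--Manin connection. For $v\in\g$, let $\mathsf Z_v$ be
the derivative along $xe^{\tau v}$. Let $\xi_v$ and $\Lie_v$ be the contraction
with it and the Lie derivative along it. The $\xi_i=\xi_{h_i}$ give horizontal
maps $\cH^j\to\cH^{j-1}$.

We use the theorem of Harish-Chandra and Levasseur--Stafford \cite{LS}, in the
form stated in \cite[\S1.1]{Gi} up to conjugation by $e^\rho$. It says that
there is an algebra isomorphism
$$\mathrm{rad}:\big(\cD(G)/\cD(G)\,\mathrm{ad}\,\g\big)^G\to\cD(T)^W,\qquad
\mathrm{rad}(a)(\delta f|_T)=\delta\,(af)|_T\quad(f\in\C[G]^G).$$
On the centre of $U(\g)$ it is the Harish-Chandra isomorphism onto
$\mathrm{Sym}(\h)^W$. Also, taking $W$-invariants is an equivalence from
$\cD(T)\rtimes W$-modules to $\cD(T)^W$-modules, with inverse
$\cD(T)\ot_{\cD(T)^W}-$ \cite[\S4.1]{Gi}.

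\begin{lemma}\label{radial}
The action of $\cD(G)^G$ on $\Ho_n(\g,\C[G^*])$ factors through $\mathrm{rad}$.
\end{lemma}
\begin{proof}
Put $X_j=x_j'+x_j''$; these span $\mathrm{ad}\,\g$. By complete reducibility, an
element of $(\cD(G)\,\mathrm{ad}\,\g)^G$ can be written $a=\sum a_jX_j$ with
$[X_k,a_j]=\sum_m\mathsf c_{kjm}a_m$. Put $\sigma=\sum\eta_ja_j$. Cartan's
formula $D_0\eta_j+\eta_jD_0=X_j+\sum\mathsf c_{jkm}\eta_m\iota_k$ gives
$$D_0\sigma+\sigma D_0=\sum X_ja_j+\sum\mathsf c_{jkm}\eta_m\iota_ka_j
-\sum\mathsf c_{kjm}\eta_j\iota_ka_m.$$
The last two sums cancel, and $[X_j,a_j]=0$. So $a$ is null-homotopic.
\end{proof}

The passage from $G$ to connections on $T$ in the next proof follows the idea of
Hotta and Kashiwara \cite{HK}.

\begin{prop}\label{GM}
{\rm(a)} $\cH^j$ is a vector bundle with fibres $\Ho^j(Y_t,\C)$. Together with
$\nabla$, the $W$-action and the $\xi_i$, it extends uniquely to a flat bundle
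on $T$.

{\rm(b)} The space $\cE^j$ of sections of this extension is
$\bigoplus_{\la\in P}\cE^j_\la$, where $\cE^j_\la$ is the finite-dimensional
generalized eigenspace of the $\nabla_i$ with eigenvalues $\la(h_i)/2$.

{\rm(c)} $\Ho_n(\g,\C[G^*])\cong(\cE^{d-n}\ot\sgn)^W$ as modules over
$\C[G]^G=\C[T]^W$. This identifies $\Ho_n(\g,\cL_\la)$ with
$$V_{\la,n}=(\cE_\la^{d-n}\ot\sgn)^{W_\la},$$
and the operator induced by $D_1$ with $2\beta$, where
$\beta=\sum_i\xi_i\nabla_i$.
\end{prop}
\begin{proof}
1) Put $H=\Ho_n(\g,\C[G^*])$ and $\tilde H=\cD(T)\ot_{\cD(T)^W}H$, so that
$H=\tilde H^W$. The algebra $\mathrm{Sym}(\h)^W$ acts locally finitely on $H$.
Since $\cD(T)=\bigoplus_{\nu\in P}e^\nu\,\mathrm{Sym}(\h)$, the algebra
$\mathrm{Sym}(\h)$ acts locally finitely on $\tilde H$. Let $\tilde H^\mu$ be
its generalized weight spaces. Then $e^\nu:\tilde H^\mu\to\tilde H^{\mu+\nu}$ is
bijective, and the component of $H$ with central character $W\mu$ projects
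isomorphically onto $(\tilde H^\mu)^{W_\mu}$.

Each coset of $P$ contains a regular point. So $\tilde H^\mu=0$ unless
$\mu\in\frac12P$, and $\tilde H^\mu$ is finite-dimensional by Lemma
\ref{finite}. Thus $\tilde H$ is a $W$-equivariant connection, free of finite
rank over $\C[T]$, and $\Ho_n(\g,\cL_\la)\cong(\tilde H^{\la/2})^{W_\la}$.

2) As $W$ acts freely on $T_\reg$, the restriction of $\tilde H$ to $T_\reg$ is
$\C[T_\reg]\ot_{\C[T]^W}H$. We have $G\times_{T/W}T_\reg=G/T\times T_\reg$. So
by flat base change this restriction is $\Ho_n(\g,\C[\cY]^T)$.

On $\cY$, the field $X_a$ is the derivative along $e^{-\tau x_a}x$, and these
fields form a frame of the relative tangent bundle. Contraction into the dual
volume form identifies $\Lambda^n\g\ot\C[\cY]^T$ with the $T$-invariant relative
$(d-n)$-forms. It turns $\eta_a$ into contraction with $X_a$ and, by Cartan's
formula, $D_0$ into the de Rham differential. Hence
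$\tilde H|_{T_\reg}=\cH^{d-n}$ as $W$-equivariant modules. The de Rham complex
is bounded and flat over the base, and its cohomology is free. So its cohomology
commutes with restriction to fibres.

A $W$-invariant vector field $v$ on $T_\reg$ gives, through $G/T\times T_\reg$,
an invariant vector field on the regular semisimple locus of $G$. This field
acts on $\cH^{d-n}$ by $\nabla_v$, and its radial part is $\delta v\delta^{-1}$.
Such $v$ span the tangent bundle of $T_\reg$. So multiplication by $\delta$ is
an isomorphism of $W$-equivariant connections
$$\tilde H|_{T_\reg}\longrightarrow\cH^{d-n}\ot\sgn.$$
A horizontal map between flat bundles on $T$ cannot have poles along
$\delta=0$. This gives the uniqueness of the extension and extends the $\xi_i$.
Only the formula for $D_1$ remains.

3) The operator $D_1$ contracts with $X_a$ and differentiates coefficients along
$x_a'-x_a''$. It depends only on the tensor $\sum X_a\ot(x_a'-x_a'')$, so at the
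point $(x,t,s)$ we may replace $x_a$ by $\mathrm{Ad}_x(x_a)$. Choose root
vectors with $(e_\alpha,e_{-\alpha})=1$, and put
$h_\alpha=[e_\alpha,e_{-\alpha}]=\sum\alpha(h_i)h_i$.

For $v=\mathrm{Ad}_x(w)$, the field $v'+v''$ equals $-\mathsf Z_w$ at this
point, and $v'-v''$ is tangent to the curve $xe^{-\tau w}te^{-\tau w}x^{-1}$.
For $w=h_i$ the latter gives $-2\nabla_i$. For $w=e_\alpha$ it gives
$\kappa_\alpha\mathsf Z_{e_\alpha}$, where
$\kappa_\alpha=(t^\alpha+1)/(t^\alpha-1)=-\kappa_{-\alpha}$. The fields
$\mathsf Z_w$ commute with the frame $X_a$, so differentiating coefficients
along them is the Lie derivative. Thus
$$D_1=2\sum_i\xi_i\nabla_i-\sum_{\alpha>0}\kappa_\alpha
\big(\xi_{e_{-\alpha}}\Lie_{e_\alpha}-\xi_{e_\alpha}\Lie_{e_{-\alpha}}\big).$$
By Cartan's formula, the expression in parentheses equals
$-\xi_{h_\alpha}-[D_0,\xi_{e_{-\alpha}}\xi_{e_\alpha}]$. So on cohomology
$$D_1=2\sum_i\xi_i\Big(\nabla_i+\tfrac12\sum_{\alpha>0}\alpha(h_i)\kappa_\alpha\Big)
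=2\,\delta^{-1}\beta\,\delta .$$
After multiplication by $\delta$, this is $2\beta$.
\end{proof}

Since $e^\nu\cE^j_\la=\cE^j_{\la+2\nu}$, evaluation at a regular $t$ gives
\begin{equation}\label{fibre}
\Ho^j(Y_t,\C)\cong\bigoplus_{\la\in P/2P}\cE^j_\la .
\end{equation}
The summand $\cE_\la^j$ is the generalized eigenspace on which the monodromy
along each coroot $\gamma\in\pi_1(T)$ has eigenvalue
$(-1)^{\langle\la,\gamma\rangle}$.

\medskip\noindent\textbf{4.2}\quad We can now state the main result. Put
$$p_\la(z)=\sum_n\dim V_{\la,n}\,z^n,\qquad
a_\la(z)=\sum_n\mathrm{rank}\big(\beta:V_{\la,n}\to V_{\la,n+1}\big)z^n.$$

\begin{theorem}\label{main}
Let $\g$ be semisimple and $Q\subset\Gamma\subset P$. Let $k$ be a field of
characteristic zero, let $q\in k$ be transcendental over $\mathbb Q$, and take
$U=U_q(\g,\Gamma)$ over $k$. Then $\Hh_*(U)$ and $\Hc_*(U)$ are the direct sums
of their blocks over $\la\in\Gamma\cap P_+$, and the following hold.

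{\rm(a)} $\sum_n\dim\Hh_n(U)_\la\,z^n=p_\la(z)$, and the ranks of $\mathrm B$ on
this block are the coefficients of $a_\la(z)$.

{\rm(b)} If $\la\neq0$, then $u^2=0$ on $\Hc_*(U)_\la$, and
$$\sum_n\dim\Hc_n(U)_\la\,z^n=a_\la(z)+\frac{1+z^2}{1+z^3}
\big(p_\la(z)-(1+z)a_\la(z)\big).$$
This is a polynomial of degree less than $d$.

{\rm(c)} $\Hc_n(U)_0\cong\bigoplus_{j\ge0}\Lambda^{n-2j}(k^r)$ and
$\Hp_n(U)\cong\bigoplus_{j\equiv n\,(2)}\Lambda^j(k^r)$.
\end{theorem}
\begin{proof}
The blocks and their sequences \eqref{SBI} are defined over $\mathbb Q(q)$ and
commute with field extension. So we may compute them over $\K$. Then (a) follows
from Theorems \ref{blocks} and \ref{compare} and Proposition \ref{GM}. Part (c)
and the vanishing of $u^2$ follow from Corollary \ref{period} and its proof.

Let $\la\ne0$. By \eqref{SBI}, each $\Hc_n(U)_\la$ is finite-dimensional. As a
graded $k[u]$-module, $\Hc_*(U)_\la$ is a sum of cyclic modules of lengths one
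and two. Count these by their lowest degree, with generating series $a(z)$ and
$s(z)$. The Poincar\'e series of $\Hc_*(U)_\la$ is then $a+(1+z^2)s$, and those
of $\ker u$ and $\mathrm{coker}\,u$ are $a+s$ and $a+z^2s$. So \eqref{SBI} gives
\begin{equation}\label{ps}
p_\la=(1+z)a+(1+z^3)s.
\end{equation}
It also identifies the image of $\mathrm B$ with
$\ker u/(\ker u\cap\mathrm{im}\,u)$, whence $a=a_\la$. The formula in (b)
follows. The degree bound follows from \eqref{ps}, since $\deg p_\la\le d$ and
$a,s$ have non-negative coefficients.
\end{proof}

\noindent\textbf{4.3}\quad Now let $\Gamma=P$. Let $\omega_i$ be the fundamental
weights and $V_i$ the fundamental modules. The centre of $U$ is the polynomial
ring in the $z_i=I(\chi_{V_i})$ \cite[Ch.~7]{Jo}, and $\C[G]^G$ is the
polynomial ring in the characters $\chi_i$ of the $V_i$.

\begin{lemma}\label{descent}
For each $n$, the space $\bigoplus_{\la\in P_+}V_{\la,n}$ is a graded free module
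over $\C[e^{\omega_1},\dots,e^{\omega_r}]$, of rank $b_{d-n}(Y_t)$.
\end{lemma}
\begin{proof}
Write $\la=\la_0+2\nu$, where $\nu=\sum\nu_i\omega_i\in P_+$ and the coordinates
of $\la_0$ are $0$ or $1$. Let $J_0$ be the set of zero coordinates of $\la_0$,
and put $J(\nu)=\{i\in J_0\mid\nu_i=0\}$. Then $W_\la=W_{J(\nu)}$. The summand
belonging to $\la_0$ is
$$F(E)=\bigoplus_{\nu\in P_+}e^\nu E^{W_{J(\nu)}},$$
where $E$ is the $W_{J_0}$-module $\cE^{d-n}_{\la_0}\ot\sgn$. The functor $F$ is
additive, and graded projective modules are free. So it suffices to prove
freeness for the regular representation, where one has the usual descent basis.

For $w\in W_{J_0}$, let $J_w=\{i\mid s_iw<w\}$, and let $\mathsf e_w$ be the sum
of the elements of $W_{J_w}w$. Its longest term is $w$, so the $\mathsf e_w$
form a basis. Those with $J_w\supset J$ are $W_J$-invariant and number
$|W_{J_0}|/|W_J|$, so they form a basis of the invariants. Hence the elements
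$\mathsf e_w\prod_{i\in J_0\setminus J_w}e^{\omega_i}$ are free generators.
Finally, $F(E)$ has rank $\dim E$, and \eqref{fibre} gives the total rank.
\end{proof}

\begin{theorem}\label{free}
Let $k$ and $q$ be as in Theorem \ref{main}, and let $U=U_q(\g,P)$. Then
$\Hh_n(U)$ is a free module of rank $b_{d-n}(Y_t)$ over the centre of $U$.
\end{theorem}
\begin{proof}
Being projective of a given finite rank ascends and descends along field
extensions. So by the Quillen--Suslin theorem we may assume $k=\K$.

Put $\hgt(\la)=\max_{w}\langle w\la,\rho^\vee\rangle$. Let $\la$ be dominant,
$\la'\in W\la$, and let $\nu$ be a weight of $V_i$. Then
$\hgt(\la'+2\nu)\le\hgt(\la+2\omega_i)$, with equality only if $(\la',\nu)$ is
$W$-conjugate to $(\la,\omega_i)$. By Proposition \ref{GM}(c), for
$b\in V_{\la,n}$ the element $\chi_ib$ is therefore
$e^{\omega_i}b\in V_{\la+2\omega_i,n}$ plus terms in blocks of smaller height.
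Choose free generators $b_j\in V_{\la_j,n}$ as in Lemma \ref{descent}, and write
$\chi^\nu=\prod\chi_i^{\nu_i}$. For every $m$, the $\chi^\nu b_j$ with
$\hgt(\la_j+2\nu)\le m$ then form a basis of
$$F_m=\bigoplus_{\hgt(\la)\le m}\Ho_n(\g,\cL_\la).$$

Put $F_{m,A}=\bigoplus_{\hgt(\la)\le m}\Tor_n^{U_A}(A,\cL_\la\ot A)$. By the
proof of Theorem \ref{compare}, these Tor groups are free of finite rank in all
degrees. So reduction of chains modulo $\hbar$ gives
$F_{m,A}/\hbar F_{m,A}=F_m$. By Propositions \ref{Psi} and \ref{I}, the element
$z_i$ acts through $f\mapsto\chi_{V_i}*f$. This map preserves $L_A$, and reduces
modulo $\hbar$ to multiplication by $\chi_i$.

The tensor product of $V_{i,\K}$ with $M(\mu)_\K$ is filtered by the
$M(\mu+\nu)_\K$, where $\nu$ is a weight of $V_i$. So $\chi_{V_i}*L_\la$ lies in
the sum of the $L_{\la'+2\nu}$, and $z_i$ raises height by at most
$\hgt(2\omega_i)$. Lift each $b_j$ to an element $\tilde b_j$ of its block over
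$A$. The elements $z^\nu\tilde b_j$ with $\hgt(\la_j+2\nu)\le m$ lie in
$F_{m,A}$ and reduce to a basis of $F_m$. So they form an $A$-basis of
$F_{m,A}$. Inverting $\hbar$ and letting $m$ grow, we see that the $\tilde b_j$
form a basis of $\Hh_n(U)$ over $\K[z_1,\dots,z_r]$.
\end{proof}

The duality $\Hh^n(U)\cong\Hh_{d-n}(U)$ of \cite{Ch,BZ} is linear over the
centre. Hence we also obtain the Hochschild cohomology.

\begin{coro}
For $U=U_q(\g,P)$, the module $\Hh^n(U)$ is free of rank $b_n(Y_t)$ over the
centre.
\end{coro}

\section{\label{s5}Examples}

\noindent\textbf{5.1}\quad In degree zero the answer is a closed formula in
every type.

\begin{prop}
In the standard case, $\dim\Hh_0(U)_\la=|W\la|$. For $\Gamma=P$, the cocenter
$U/[U,U]$ is free of rank $2^r|W|$ over the centre.
\end{prop}
\begin{proof}
Let $\cO_\la$ be the category of modules in $\cO$ whose matrix coefficients lie
in $\cL_\la$. It has $|W\la|$ simple objects. An invariant functional on
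$\cL_\la$ gives invariant pairings $M^*\ot M\to\C$, natural in $M\in\cO_\la$;
that is, it gives an element of the centre of $\cO_\la$. Conversely, an element
$c$ of that centre gives the functional
$\langle m^*,\cdot\,m\rangle\mapsto\langle m^*,cm\rangle$. This is well defined
because $c$ commutes with direct sums and preserves submodules. So
$\Ho_0(\g,\cL_\la)$ is dual to the centre of $\cO_\la$.

By Soergel's theorems \cite{So}, the centre of an indecomposable block of $\cO$
is the endomorphism ring of its antidominant projective, whose dimension is the
number of simple objects of the block. This proves the first assertion. For the
second, apply Theorem \ref{free} and choose regular representatives in
\eqref{fibre}.
\end{proof}

By contrast, the cocenter of $U(\g)$ has rank one over the centre.

\medskip\noindent\textbf{5.2}\quad We evaluate Theorem \ref{main} in rank one.

\begin{example}
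Let $\g=\mathfrak{sl}_2$, so that $P=\mathbb Z$ and $Q=2\mathbb Z$. For
$x=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, the upper left
entry of $x\,\mathrm{diag}(t,t^{-1})\,x^{-1}$ is $f=t+(t-t^{-1})bc$. So $Y_t$ is
a double covering of $Y'=SL_2\setminus\{f=0\}$, and
$\{f=0\}\cong(\C^\times)^2$. For generic $t$ this hypersurface misses $SU(2)$,
so $\Ho^*(SL_2)$ injects into $\Ho^*(Y')$. The Gysin sequence then gives the
Betti numbers $1,1,2,2$ for $Y'$.

The functions on $G^*$ invariant under the covering group form the blocks with
$\la$ even. So $\cE_\la^*\cong\Ho^*(Y')$ for even $\la$. The space $\Ho^1(Y')$
is spanned by $df/f$, which is killed by $\xi_1$. So $a_\la$ has no term in
$z^2$, and \eqref{ps} forces $a_\la=1+z$ for even $\la>0$.

For odd $\la$, the module $\cL_\la$ is the sum of two modules $M^*\boxtimes M$
with $M$ a simple Verma module. Each contributes $1+z$, as in the proof of
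Corollary \ref{period}. The Poincar\'e series are therefore as follows.
$$\begin{array}{c|c|c}
\la&\Hh_*(U)_\la&\Hc_*(U)_\la\\ \hline
0&1+z&1/(1-z)\\
\text{odd}&2+2z&2\\
\text{even},\ >0&2+2z+z^2+z^3&2+z+z^2
\end{array}$$
For $\Gamma=P$, the ranks of $\Hh_0,\dots,\Hh_3$ over the centre are $4,4,1,1$.
In the last row $u\ne0$, so the exponent in $u^2=0$ cannot be lowered.
\end{example}

\noindent\textbf{5.3}\quad Finally we turn to the multiparameter quantum groups
$U_{\mathbf q}$ of \cite{PHR}. Let $\g_0$ be semisimple of rank $r$. Let $b$ be
a real skew-symmetric form on $Q$, and put
$q_{ij}=q^{(\alpha_i,\alpha_j)+b(\alpha_i,\alpha_j)}$. The elements $q^x$, for
$\mathbb Q$-linearly independent $x$, are algebraically independent. So this
covers generic parameters, and also the two-parameter quantum groups with
independent parameters.

The algebra $U_{\mathbf q}$ is generated by $e_i,f_i$ and commuting invertible
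elements $\mathsf w_i,\mathsf w_i'$. Conjugation by $\mathsf w_i$ and
$\mathsf w_i'$ multiplies $e_j$ by $q_{ij}$ and $q_{ji}^{-1}$, and multiplies
$f_j$ by the inverse scalars. The remaining relations are the Serre relations
and $[e_i,f_j]=\delta_{ij}(\mathsf w_i-\mathsf w_i')/(q_i-q_i^{-1})$.

Put $\g=\g_0\oplus\C^r$. Choose $\zeta_i\in\h_{\mathbb R}^*$ with
$(\zeta_i,\alpha_j)=b(\alpha_i,\alpha_j)$ and with linearly independent
restrictions to $\C^r$. Let $\Gamma=Q\oplus\bigoplus\mathbb Z\zeta_i$, and let
$\Gamma'\supset2Q$ be the sublattice spanned by the $\zeta_i\pm\alpha_i$. Let
$\cL'$ be the sum of the $\cL^\mu$ with $2(\mu+\rho)\in\Gamma'$. It is a direct
summand of $\cL$ and contains $\cL_0$.

\begin{theorem}
We have
$$\Hh_*(U_{\mathbf q})\cong\Ho_*(\g,\cL')\ot\K,\qquad
\Hc_*(U_{\mathbf q})\cong\Hc_*(\Lambda\g\ot\cL',D)\ot\K.$$
The operator $u^2$ vanishes on all blocks with $\la\ne0$, and
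$\Hp_n(U_{\mathbf q})\cong\bigoplus_{j\equiv n\,(2)}\Lambda^j(\K^{2r})$.
\end{theorem}
\begin{proof}
Grade $U=U_q(\g,\Gamma)$ by the finite group $\Gamma/\Gamma'$, with
$\deg E_i=0$, $\deg F_i=-\alpha_i$ and $\deg K_\gamma=\gamma$. Let $U'$ be the
part of degree zero. Twist its product to $x\star y=q^{b(|x|,|y|)/2}xy$, where
$|x|\in Q$ is the weight. The elements
$$e_i=E_i,\quad f_i=F_iK_{\zeta_i},\quad\mathsf w_i=K_{\zeta_i+\alpha_i},\quad
\mathsf w_i'=K_{\zeta_i-\alpha_i}$$
satisfy the relations of $U_{\mathbf q}$, and the triangular decompositions give
$U_{\mathbf q}\cong(U',\star)$.

For either product, the part of the cyclic module of total weight $\nu\ne0$ is
acyclic. Indeed, the inner automorphism given by $K_{2\nu}$ acts on it by
$q^{2(\nu,\nu)}\ne1$. The two parts of weight zero are isomorphic, through
multiplication of $(x_0,\dots,x_n)$ by $\prod_{i<j}q^{b(|x_i|,|x_j|)/2}$.

Next, $U$ is a crossed product of $U'$ by $\Gamma/\Gamma'$. So the degree zero
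part of $\Hh_*(U)$ is the space of coinvariants of $\Hh_*(U')$ \cite{Lz}. The
group acts through conjugation by the $K_\gamma$, which is trivial in weight
zero. Hence $C_\bullet(U')$ is quasi-isomorphic to the degree zero part of
$C_\bullet(U)$.

Finally, $x_{(1)}\ot S(x_{(2)})$ has total degree zero for all $x\in U$, as one
checks on generators, and $I(L^\mu)g$ has degree $-2(\mu+\rho)$. So $\Psi$ and
$I$ identify the degree zero part of $C_\bullet(U)$ with
$Z_\bullet(U,\cL'_\K)$. Now apply Theorem \ref{compare} to each
$\cL'\cap\cL_\la$, and use Corollary \ref{period}.
\end{proof}

\begin{remark}
The transcendence of $q$ is needed in order to use Drinfeld's isomorphism. Our
proof does not decide whether Theorems \ref{main} and \ref{free} hold for
algebraic $q$ which are not roots of unity. We also have no closed combinatorial
formula for all the Betti numbers of $Y_t$ in higher rank.
\end{remark}

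\end{document}
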